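\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Finitely and infinitely many fillings of Seifert fibered spaces]{Seifert fibered spaces with finitely and infinitely many symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starkston proved that a dually positive Seifert fibered space over $S^2$, with its canonical contact structure, has finitely many minimal symplectic fillings if it has at most five singular fibers or a sufficiently negative central weight. We find where finiteness ends. It holds for up to eight singular fibers. For nine, and for every multiple of nine, there are examples with infinitely many Stein fillings, no two of them homotopy equivalent. These examples are L-spaces and links of weighted homogeneous rational singularities. Just outside the dually positive range, six singular fibers suffice.
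\end{abstract}

\maketitle

\section{Introduction}

A neighborhood of a negative definite configuration of symplectic spheres can be removed from a symplectic 4-manifold and replaced by any other strong filling of its contact boundary. The rational blow-down \cite{FS1,Sym} and star surgery \cite{KS} are operations of this kind. Knowing all such operations for a configuration means knowing all fillings of its boundary, and the first thing to decide is whether there are finitely many.

For linear configurations there are, by Lisca's classification \cite{Lisca}. Starkston \cite{S1} carried Lisca's method over to a large class of star-shaped configurations and proved finiteness in part of that class. Later work compared these fillings with rational blow-downs and Milnor fibers \cite{S2,CP,PlSt}. In the other direction, Seifert fibered singularity links over surfaces of higher genus can have infinitely many Stein fillings \cite{AO}. Baykur \cite{Baykur} recently found the first planar contact manifolds with infinitely many, and Ozbagci \cite{Oz1,Oz2} found rational homology sphere examples. Their basic examples are Legendrian surgeries on the unit cotangent bundle of the Klein bottle. They leave the finiteness problem open in Starkston's class, which is defined by the following conditions.
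\begin{enumerate}
\item The spheres are plumbed along a star-shaped graph $\Gamma$ with $k\geq 3$ arms.
\item Every sphere in an arm has self-intersection at most $-2$.
\item The central sphere has self-intersection $e_0\leq -k-1$.
\end{enumerate}
Such a graph and its boundary are called \emph{dually positive}. The boundary is the Seifert fibered space $Y=Y(e_0;r_1,\dots,r_k)$, where $r_i<-1$ is the continued fraction of the weights along the $i$th arm. It inherits a contact structure $\xi_{pl}$ from the plumbing, and ``filling'' will always mean a filling of $(Y,\xi_{pl})$. Whenever $e_0\leq -k$, the structure $\xi_{pl}$ is planar \cite{GM} and Milnor fillable \cite{PaSt}, and $Y$ is an L-space \cite{OSz} and the link of a weighted homogeneous rational singularity.

By \cite[Theorem 1.1]{S1}, there are finitely many minimal fillings when $k\leq 5$ or $e_0\leq -k-3$. In general only the Euler characteristic and signature were bounded, and \cite{S1} ends by asking which plumbing boundaries have finitely many fillings. We first extend the finite range.

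\begin{theorem}\label{thm:finite}
Let $Y$ be a dually positive Seifert fibered space with $k$ singular fibers. If $k\leq 8$ or $e_0\leq -k-2$, then $Y$ has finitely many minimal strong symplectic fillings up to diffeomorphism.
\end{theorem}

The case $e_0=-k-2$ already follows from an isotopy result in \cite{S2}. Our main result is that neither bound in Theorem \ref{thm:finite} can be improved. For integers $p_0,p_1,p_2\geq 2$, let
\[
\Delta=\langle x_0,x_1,x_2\mid x_0^{p_0},\ x_1^{p_1},\ x_2^{p_2},\ x_0x_1x_2\rangle .
\]
For $g\in\Delta$, write $[g,\Delta]$ for the normal subgroup generated by the commutators of $g$ with elements of $\Delta$.

\begin{theorem}\label{thm:nine}
Let $Y$ be the dually positive Seifert fibered space with $k=9$ and $e_0=-10$ whose graph has, for each $j=0,1,2$, three arms consisting of $p_j$ spheres of square $-2$ followed by one of square $-p_j$.
\begin{enumerate}
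\item For every $g\in\Delta$ there is a Stein filling $W_g$ of $Y$ such that $\pi_1(W_g)$ is obtained from $\Delta/[g,\Delta]$ by two successive central extensions with cyclic kernels.
\item If $1/p_0+1/p_1+1/p_2\leq 1$, infinitely many of the groups $\pi_1(W_g)$ are pairwise non-isomorphic.
\item If $p_0=p_1=p_2=3$, then for every $m\geq1$ some $\pi_1(W_g)$ is finite of order divisible by $9m^2$.
\end{enumerate}
\end{theorem}

For example, $Y(-10;-\frac97,\dots,-\frac97)$, with nine singular fibers, has infinitely many pairwise non-homotopy equivalent Stein fillings. The failure persists for arbitrarily large $k$.

\begin{theorem}\label{thm:large}
For every $k$ divisible by $9$, some dually positive Seifert fibered space with $k$ singular fibers has infinitely many Stein fillings with pairwise non-isomorphic fundamental groups. If $k$ is divisible by $27$, all spheres in the arms can be taken to have square $-2$.
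\end{theorem}

The graphs in the last sentence belong to the family whose fillings were classified for $k=4,5$ in \cite[Section 5]{S1}. In both theorems, all the fillings of a given $Y$ that we construct come from a single homology representation of the dual graph. So the number of fillings can exceed the number of such representations, as was asked in \cite[Section 6]{S1}.

Raising the central weight by one reduces the number of singular fibers needed.

\begin{theorem}\label{thm:six}
The three conclusions of Theorem \ref{thm:nine} also hold for the Seifert fibered L-space with $k=6$, $e_0=-6$ and invariants
\[
-\frac{p_j^2}{p_j^2-p_j+1},\qquad -\frac{2p_j^2}{2p_j^2-2p_j+1}\qquad (j=0,1,2).
\]
\end{theorem}

We know of no earlier example of a star-shaped graph with $e_0\leq -k$ whose boundary has infinitely many minimal fillings. We do not decide the dually positive case $e_0=-k-1$ when $k\geq10$ is not a multiple of nine.

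The fillings are complements of blown-up symplectic line arrangements into which a braid has been inserted. Braiding of this kind goes back to Fintushel and Stern \cite{FS2} and to Auroux, Donaldson and Katzarkov \cite{ADK}, and it is closely related to the partial conjugations used in \cite{Baykur}. The difficulty for star-shaped graphs is that the blow-ups add many relations to the fundamental group and usually destroy any trace of the braid. We avoid this by using arrangements made of fibers of a pencil, as in \cite{FY}, and choosing the blow-ups so that these become multiple fibers in the filling. In Theorem \ref{thm:nine} the blow-ups follow the cyclic pattern of the graphs $\mathcal W_{p,q,r}$ of \cite{SSW}, which is also how logarithmic transformations become rational blow-downs in \cite{FS1}.

Section \ref{sec:upper} relates fillings to line arrangements and proves Theorem \ref{thm:finite}. Section \ref{sec:simplest} proves Theorems \ref{thm:nine} and \ref{thm:six} using the Pappus arrangement. Section \ref{sec:more} proves Theorem \ref{thm:large} using Ceva arrangements. Section \ref{sec:questions} lists some questions.

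\section{Line arrangements and upper bounds on the number of fillings}\label{sec:upper}

\subsection{The dual graph}

Suppose $\Gamma$ satisfies conditions (1) and (2), and $e_0\leq -k$. Its \emph{dual graph} $\Gamma'$ \cite{SSW} is star-shaped with central weight $-e_0-k$. It has $k$ arms with weights at most $-2$, whose continued fractions $r_i'$ satisfy $1/r_i+1/r_i'=-1$. The boundary of the plumbing along $\Gamma'$ is $-Y$. Every star-shaped graph with non-negative central weight and with weights at most $-2$ in the arms arises in this way.

\subsection{From embeddings of the dual graph to fillings}

Concave neighborhoods of symplectic divisors were constructed in general by Li and Mak \cite{LM}. We give a direct argument for our case, because we also need to identify the contact structure.

\begin{lemma}\label{lem:cap}
Let $D$ be a union of symplectic spheres in a closed symplectic $4$-manifold $X$, meeting transversely and positively according to $\Gamma'$, with central sphere $C_0$. Let $W$ be the complement of an open regular neighborhood of $D$, and let $W^+$ be the complement of the arms of $D$.
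\begin{enumerate}
\item $W$ admits the structure of a strong filling of $Y$. After blowing down exceptional spheres, which does not change $\pi_1$, it admits the structure of a Stein filling.
\item No blow-down is needed if $X$ is an iterated blow-up of $\C P^2$, the sphere $C_0$ is in the class of a line, and each blown-up point lies on a sphere whose proper transform belongs to $D$.
\item $H_1(W;\Z)$ is finite, and $\pi_1(W)\to\pi_1(W^+)$ is onto with central cyclic kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the intersections $\omega$-orthogonal \cite{Gompf}. Each arm then has a toric neighborhood \cite{Sym}. Its moment image is a neighborhood of the bounded edges of a planar sector whose corner has been cut off. We may assume that $C_0$ enters this neighborhood as the disk over one of the two unbounded edges. Putting the corner back replaces the arm by a cyclic orbifold point, and requires no condition on areas. Doing this for all arms gives a closed symplectic orbifold $\bar X$ and a symplectic orbifold sphere $\bar C$ through all its singular points. The complement $\bar X\setminus\bar C$ is diffeomorphic to $X\setminus D$, and
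\[
\bar C^2=-e_0-k-\sum_i 1/r_i'>0 .
\]

The proof of the symplectic neighborhood theorem by Moser's method applies to orbifolds. So $\bar C$ has a neighborhood which is a disk orbibundle with symplectic form $d((s-c)\alpha)$. Here $s$ is half the squared radius, $\alpha$ is a connection form, and $c>0$ because $\bar C^2>0$. For $s<c$ the Liouville field $(s-c)\partial_s$ points toward $\bar C$. Hence $W$ is a strong filling of a contact structure on $Y$ that is invariant under the Seifert circle action and transverse to its orbits.

The Milnor fillable structure has the same two properties, as one sees on the link of a weighted homogeneous singularity. Invariant positive contact forms taking the value $1$ on the generator of the action form a convex set. By Gray's theorem and \cite{PaSt}, our contact structure is $\xi_{pl}$. As it is planar, its minimal strong fillings deform to Stein fillings \cite{Wendl}. This proves (1).

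In the setting of (2), a class of square $-1$ orthogonal to the line class is $\pm e_i$, where $e_i$ is the total transform of an exceptional curve. By hypothesis $e_i$ pairs nontrivially with a sphere of $D$. So $W$ is minimal.

By (1), $\pi_1(Y)\to\pi_1(W)$ is onto, and $H_1(Y;\Z)$ is finite. The kernel of the surjection $\pi_1(W)\to\pi_1(W^+)$ is normally generated by a meridian of $C_0$. This is a regular fiber of $Y$, which is central in $\pi_1(Y)$. This proves (3).
\end{proof}

\subsection{From fillings to line arrangements}

A \emph{symplectic line arrangement} is a finite labeled set of spheres in $\C P^2$, in the class of a line, that are $J$-holomorphic for some tame $J$. Any two of them meet once, transversely. A \emph{multiple point} is a point lying on at least three. An \emph{isotopy} is a path of such arrangements with constant incidences. By Moser's theorem and the connectedness of the symplectomorphism group of $\C P^2$ \cite{Gromov}, allowing diffeomorphisms and deformations of the symplectic form gives the same equivalence relation.

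Let $Y$ be dually positive and put $d=-e_0-1$. Blow up $d-k$ points on the central sphere of $\Gamma'$. The central weight becomes $+1$, and there are $d-k$ new arms, each a single $(-1)$-sphere. We use the following reduction.

\begin{prop}[Starkston {\cite[Section 2]{S1}}]\label{prop:reduce}
Every minimal strong filling $W$ of $Y$ is the complement of a neighborhood of this configuration in a blow-up of $\C P^2$. Up to relabeling, there are finitely many possibilities for the number of blow-ups and the homology classes of the spheres. The central sphere and the $d$ spheres adjacent to it blow down to a symplectic line arrangement $C_0,C_1,\dots,C_d$ with no multiple point on $C_0$. The homology classes and the isotopy class of this arrangement determine $W$ up to diffeomorphism.
\end{prop}

A list of such homology classes is a \emph{homology representation} of the dual graph. It determines the incidences of the arrangement.

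\subsection{Isotopy classes of small arrangements}

The first lemma is the argument of \cite{S2} and \cite[Proposition 5.1]{GS}.

\begin{lemma}\label{lem:add}
Let $\A_0$ and $\A_1$ be symplectic line arrangements with the same incidences, in which the line labeled $L$ contains at most two multiple points. If they become isotopic after deleting $L$, then they are isotopic.
\end{lemma}

\begin{proof}
Let $\A_t'$ be an isotopy of the smaller arrangements. Choose $J_t$ making $\A'_t$ holomorphic, and making $L$ holomorphic as well for $t=0,1$. The multiple points on $L$ are intersection points of $\A'_t$, and so move with it. If there are fewer than two, add auxiliary points that move in the complement of $\A'_t$ and lie on $L$ for $t=0,1$.

Let $L_t$ be the unique $J_t$-line through the two marked points \cite{Gromov}. It is not a member of $\A'_t$, so it meets each member once, transversely and positively. It may pass through other intersection points of $\A'_t$, but this has real codimension two among smooth surfaces. A $C^1$-small perturbation of the family $L_t$, fixed near the marked points and for $t=0,1$, removes these incidences. Positive transversality and being symplectic are open conditions, and a small change of $J_t$ makes the new arrangements holomorphic.
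\end{proof}

The \emph{M\"obius--Kantor configuration} has eight lines $L_v$, indexed by the nonzero $v\in\F_3^2$. Three of them are concurrent exactly when their indices form an affine line. It is the unique configuration of eight lines with three triple points on each.

\begin{lemma}\label{lem:MK}
The M\"obius--Kantor configuration has at most two isotopy classes of symplectic realizations.
\end{lemma}

\begin{proof}
Let $q_1$ be the triple point of the lines $L_{(1,a)}$, and $q_2$ that of the lines $L_{(2,b)}$. Add an auxiliary symplectic line through $q_1$ and $q_2$ and through no other intersection point. Blow up $q_1$ and $q_2$ with equal small sizes, and blow down the auxiliary line to a point $o$. The result is a monotone $S^2\times S^2$.

The six lines above become a grid of three spheres in each factor class. The lines $L_{(0,t)}$, $t=1,2$, become spheres of class $(1,1)$ through $o$, and $L_{(0,t)}$ contains the three grid points $(a,b)$ with $a+b=-t$. Choose a tame $J$ making all these spheres holomorphic. The original arrangement is recovered by blowing up $o$ and blowing down the two factor spheres through it. These operations carry isotopies to isotopies, up to deformation of the symplectic form; see \cite[Section 3]{GS}.

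For every tame $J$ on the monotone $S^2\times S^2$, the $J$-spheres in the two factor classes form transverse foliations, which give a product structure \cite{Gromov}. Suppose three points are given, no two on a common leaf. A reducible curve of class $(1,1)$ is a union of two leaves and cannot contain all three. So they lie on a unique smooth $J$-sphere of class $(1,1)$. This sphere depends smoothly on the data and is the graph of an orientation-preserving diffeomorphism. Thus $J$ and one such triple of points determine the grid and both $(1,1)$-spheres. The space of these data is connected.

It remains to see that the two $(1,1)$-spheres always meet in two distinct points. Write them as the graphs of $\phi$ and $\psi$. Then $\psi^{-1}\phi$ permutes three points of $S^2$ cyclically, so it is isotopic, relative to these points, to a rotation of order three. The rotation is an isometry of the hyperbolic thrice-punctured sphere, with two fixed points of index one. They lie in different Nielsen classes, since otherwise a geodesic joining them would be fixed pointwise. No puncture is preserved, so homotopy invariance of the Nielsen number \cite{Jiang} applies, and $\psi^{-1}\phi$ has at least two fixed points. The graphs have intersection number two, so they meet transversely in exactly two points. These lie off the grid.

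Hence the configuration in $S^2\times S^2$ is unique up to isotopy. The only remaining choice is which of the two intersection points is $o$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

By Proposition \ref{prop:reduce}, it suffices to show that each incidence pattern that occurs has finitely many isotopy classes. By Lemma \ref{lem:add} we may delete $C_0$.

Suppose $e_0\leq -k-2$. Then $d>k$, so one line, say $C_d$, has a proper transform of square $-1$ and is blown up only twice. Its proper transform misses those of $C_1,\dots,C_{d-1}$, so each of these lines passes through one of at most two points of $C_d$. There can be no further multiple point, since two of the lines through it would meet twice. Lemma \ref{lem:add} and induction show that there is at most one isotopy class.

Now suppose $e_0=-k-1$ and $d=k\leq 8$. By Lemma \ref{lem:add} we may keep deleting lines until none remain or every line has at least three multiple points. In the second case there are seven or eight lines. With seven we have the Fano configuration, which has no symplectic realization \cite{RS}.

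With eight, each line has either three triple points and a double point, or two triple points and a quadruple point. Suppose there is a quadruple point. Each of the four lines through it splits the other four lines into two concurrent pairs, and different lines give different splittings. But a set of four elements has only three such splittings. So every line has three triple points, and Lemma \ref{lem:MK} applies. \qed

\section{The simplest infinite families}\label{sec:simplest}

\subsection{Three nearby triangles in a pencil}

Let $\zeta=e^{2\pi i/3}$, and put $R=x^2y+y^2z+z^2x$ and $R'=x^2z+y^2x+z^2y$. We have
\begin{multline*}
(x+ay+bz)(y+az+bx)(z+ax+by)=P+(a+b^2+a^2b)R+(b+a^2+ab^2)R',\\
\text{where}\quad P=ab(x^3+y^3+z^3)+(1+a^3+b^3+3ab)xyz .
\end{multline*}
For small $a>0$, let $b=-a^2+O(a^5)$ solve $b+a^2+ab^2=0$, and put $\kappa=a+b^2+a^2b$. For $j\in\Z/3$, substitute $(\zeta^ja,\zeta^{-j}b)$ for $(a,b)$. The three factors then define lines $L_{0j},L_{1j},L_{2j}$, whose union is the triangle
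\[
T_j=\{P+\zeta^j\kappa R=0\}.
\]
So $T_0,T_1,T_2$ are the fibers of the pencil $f=-P/R$ over the points $t_j=\zeta^j\kappa$. As $a\to0$, all three converge to $\{xyz=0\}$.

In the chart $z=1$, the vertex $L_{0j}\cap L_{1j}$ has $x\sim2\zeta^{2j}a^2$ and $y\sim-\zeta^ja$. There $R\sim3\zeta^{2j}a^2\neq0$. By the cyclic symmetry in $x,y,z$, no vertex of any $T_j$ is a base point. So there are nine distinct base points, each lying on one line of each triangle. The nine lines form a Pappus arrangement, whose triple points are the base points and whose double points are the vertices.

Blowing up the base points gives an elliptic fibration $f\colon S\to\C P^1$ with sections. At $a=0$ we have $f=-(x/z+y/x+z/y)^{-1}$. This function has three nondegenerate critical points with critical values on $|t|=1/3$, and they persist for small $a$. Since $\chi(S)=12=3\cdot3+3$, the only singular fibers are the three triangles and these three nodal curves.

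Let $A=\{x=0,\ \frac12\leq|y|\leq2\}$ in the chart $z=1$. At $a=0$ we have $R\neq0$ and $\partial f/\partial x=-1/y\neq0$ along $A$. So there is a fixed small disk $B=\{|t|\leq\rho\}$ such that, for all small $a$, the map $(y,f)$ identifies a region $U$ near $A$ with $A\times B$. This region contains no base point. It meets the nine lines only in the annuli $L_{0j}\cap U=A\times\{t_j\}$.

Let $\gamma$ be the core circle of $A\times\{t\}$, for $t\in B\setminus\{t_0,t_1,t_2\}$. It is essential in the torus $f^{-1}(t)$. Indeed, along $\gamma$ the holomorphic form $dy/\partial_x(P+tR)$ is close to $dy/y$, so its period is nonzero.

\subsection{Braiding and blowing up}\label{sec:braid}

Represent a pure braid $\beta$ on three strands by smooth paths $z_j\colon[\frac12,2]\to\C$, with $z_j=\zeta^j$ near the endpoints. Inside $U$, replace $L_{0j}$ by the annulus
\[
\{t=\kappa\,z_j(|y|)\}.
\]
For fixed $\beta$, these three disjoint annuli converge to $A$ in $C^1$ as $a\to0$. So they are symplectic for small $a$. We obtain a symplectic line arrangement with the same incidences as before, holomorphic outside $U$. We keep the names $L_{ij}$ and $T_j$. Let $C_0$ be a generic complex line near $\{y=5z\}$; it misses $U$.

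Now make small K\"ahler blow-ups, all away from $U$. First blow up the base points. Then blow up $p_j-1$ times over each vertex $L_{ij}\cap L_{i+1,j}$, with $i\in\Z/3$. The first center is the vertex, and each later center is the intersection of the newest exceptional curve with $L_{i+1,j}$. This produces a chain
\[
L_{ij},\ G_1,\ \dots,\ G_{p_j-2},\ E_{ij},\ L_{i+1,j}
\]
with $G_s^2=-2$ and $E_{ij}^2=-1$. In the fiber of $f$, the curve $G_s$ has multiplicity $s+1$, and \emph{$E_{ij}$ has multiplicity $p_j$}. Also $L_{ij}^2=1-3-1-(p_j-1)=-p_j-2$.

Let $D_\beta$ consist of $C_0$, the lines $L_{ij}$ and all the curves $G_s$. It is star-shaped with central weight $+1$, and its nine arms have continued fractions $-p_j^2/(p_j-1)$. The dual fraction is $-p_j^2/(p_j^2-p_j+1)$, which expands into $p_j$ entries $-2$ followed by $-p_j$. So $D_\beta$ realizes the dual graph for Theorem \ref{thm:nine}, and its homology classes do not depend on $\beta$. By Lemma \ref{lem:cap}, its complement $W_\beta$ is a Stein filling.

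\subsection{The fundamental group}

Put $B^\circ=B\setminus\{t_0,t_1,t_2\}$, and let $x_0,x_1,x_2$ be standard generators of $\pi_1(B^\circ)$, with product $\partial B$. The braid $\beta$ acts on this free group. It fixes $x_0x_1x_2$ and sends each $x_j$ to a conjugate, so it also acts on $\Delta$.

\begin{prop}\label{prop:pi1}
The class of $\gamma$ is central in $\pi_1(W_\beta^+)$, and
\[
\pi_1(W_\beta^+)/\langle\gamma\rangle\cong\Delta\big/\big\langle\!\big\langle\,\beta(x_j)x_j^{-1}: j=0,1,2\,\big\rangle\!\big\rangle .
\]
\end{prop}

\begin{proof}
Let $M$ be the complement in $S$ of the three braided triangles. Then $W_\beta^+$ is the union of $M$ and the punctured curves $E_{ij}$. Split $M$ into the part $M_{\rm in}$ over $B$ and the part $M_{\rm out}$ over the complementary disk.

The part of $M_{\rm in}$ inside $U$ is the product of the circle $\gamma$ with the complement of the braid in $[\frac12,2]\times B$. Because $\gamma$ is essential, the part outside $U$ is a bundle of annuli over $B^\circ$. Its monodromy preserves the orientation and each boundary circle, so it is a product $S^1\times I\times B^\circ$. Therefore $M_{\rm in}$ is an oriented circle bundle, with fiber $\gamma$, over the mapping torus of $\beta\colon B^\circ\to B^\circ$. In particular $\gamma$ is central, and
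\[
\pi_1(M_{\rm in})/\langle\gamma\rangle=\langle x_0,x_1,x_2,\alpha\mid \alpha x_j\alpha^{-1}=\beta(x_j)\rangle .
\]
Here $\alpha$ is a loop dual to $\gamma$ in a torus fiber over $\partial B$, and the $x_j$ lie in a copy of $B^\circ$ outside $U$.

The piece $M_{\rm out}$ is a Lefschetz fibration over a disk, and it does not depend on $\beta$. The exceptional curve over a base point gives it a section. Attaching $M_{\rm out}$ adds no generators, and it kills the vanishing cycles and the boundary of this section. Modulo $\gamma$, the vanishing cycles are powers of $\alpha$. The section misses $U$, so its boundary is $x_0x_1x_2$ modulo $\gamma$. Thus the new relations are $x_0x_1x_2=1$ and $\alpha^u=1$, for an integer $u\geq0$ independent of $\beta$.

To find $u$, take $\beta=1$ and put the nine lines back. This kills their meridians, which are conjugate to the $x_j$ modulo $\gamma$. We get $\pi_1(S)/\langle\gamma\rangle\cong\Z/u$. Since $S$ is simply connected, $u=1$.

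Finally, a meridian of $E_{ij}$ lies outside $U$, and its image under $f$ winds $p_j$ times around $t_j$. Modulo $\gamma$ it is conjugate to $x_j^{p_j}$. Adding these relations gives the stated presentation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nine}}

The full twist on the first two strands conjugates $x_0$ and $x_1$ by $(x_0x_1)^{\pm1}$ and fixes $x_2$. In $\Delta$ this is conjugation by $x_2^{\mp1}$. Likewise the full twist on the last two strands acts as conjugation by $x_0^{\mp1}$. Since $x_0$ and $x_2$ generate $\Delta$, for every $g\in\Delta$ some pure braid $\beta$ acts as conjugation by $g$. Put $W_g=W_\beta$. Proposition \ref{prop:pi1} gives $\pi_1(W_g^+)/\langle\gamma\rangle\cong\Delta/[g,\Delta]$. Together with Lemma \ref{lem:cap}(3), this proves (1).

For (2), the group $\Delta$ is infinite. We claim that every $g\neq1$ survives in a finite quotient of $\Delta$ with trivial center.

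If $\Delta$ is Euclidean, then $\Delta=\Lambda\rtimes\mu$ for a lattice $\Lambda$ and a rotation group $\mu$ of order $3$, $4$ or $6$. The quotients $(\Lambda/\ell\Lambda)\rtimes\mu$, for primes $\ell\geq5$, have the required property.

If $\Delta$ is hyperbolic, it embeds in $PSL_2$ of a finitely generated integral domain, and its second derived subgroup is nontrivial. Reduce modulo a maximal ideal for which both $g$ and a chosen nontrivial element of that subgroup survive. The image is a subgroup of some $PSL_2(\F_q)$ that is not metabelian. Centralizers of nontrivial elements of $PSL_2(\F_q)$ are metabelian, so the image has trivial center. This proves the claim.

Let $Q$ be a finite group with trivial center. By (1), the surjections $\pi_1(W_g)\to Q$ correspond bijectively to the surjections $\Delta\to Q$ that kill $g$. Suppose nontrivial elements $g_1,\dots,g_N$ have been chosen. For each $i$, let $Q_i$ be a finite quotient with trivial center in which $g_i$ survives. The kernels of all homomorphisms from $\Delta$ to $Q_1,\dots,Q_N$ intersect in a subgroup of finite index. Choose $g_{N+1}\neq1$ in it. Then $\pi_1(W_{g_{N+1}})$ has strictly more surjections onto $Q_i$ than $\pi_1(W_{g_i})$ has. By induction we obtain infinitely many non-isomorphic groups.

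For (3), we have $\Delta=\Lambda\rtimes\Z/3$, where $\Lambda\cong\Z[\zeta]$ is generated as a module by the translation $x_0x_2^{-1}$. For $g=(x_0x_2^{-1})^m$ we get $[g,\Delta]=m(1-\zeta)\Lambda$, so $\Delta/[g,\Delta]$ has order $9m^2$. By Schur's theorem, a central extension of a finite group has finite commutator subgroup, so it is finite if its abelianization is. Since $H_1(W_g;\Z)$ is finite, this applies first to $\pi_1(W_g^+)$ and then to $\pi_1(W_g)$. \qed

\subsection{Proof of Theorem \ref{thm:six}}

As $a\to0$, the base points converge to the three coordinate points. By symmetry, one of them, $q$, is near $[1:0:0]$. Now take $C_0$ to be a line through $q$, near $\{y=5z\}$ and otherwise generic. In $S$ it has square zero, and it meets exactly the six lines not containing $q$.

Write the lines of $T_j$ in cyclic order as $L,L',L''$, with $q\in L'$. Blow up over $L'\cap L''$ and $L''\cap L$ as in Section \ref{sec:braid}, but leave $L\cap L'$ alone. Let $D_\beta$ again consist of $C_0$, the nine lines and the curves $G_s$. Each triangle now gives two arms, starting with $L''$ and with $L,L'$. Their weights are
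\[
(-p_j-2,-2,\dots,-2)\qquad\text{and}\qquad(-p_j-1,-3,-2,\dots,-2),
\]
each ending in $p_j-2$ entries $-2$. The continued fractions are $-p_j^2/(p_j-1)$ and $-2p_j^2/(2p_j-1)$, which are dual to those in the theorem. The curves of the special fibers that are not in $D_\beta$ still have multiplicity $p_j$. So Proposition \ref{prop:pi1} and the proof of Theorem \ref{thm:nine} apply unchanged, using Lemma \ref{lem:cap}(1) to pass to Stein fillings. \qed

\section{Fillings of Seifert fibered spaces with more singular fibers}\label{sec:more}

The case $k=9$ of Theorem \ref{thm:large} is covered by Theorem \ref{thm:nine}. So let $k=9r$ with $r\geq2$, and put $n=3r$.

\subsection{One Ceva arrangement inside another}

The Ceva arrangement $\CC_n$ consists of the $3n$ lines
\[
(x^n-y^n)(y^n-z^n)(z^n-x^n)=0 .
\]
Its intersection points are $n^2$ triple points and the three coordinate points. We call the latter its \emph{centers}; each lies on $n$ lines. Near the center $q=[0:0:1]$ the lines are $y=ux$ with $u^n=1$. We will replace this point by a small copy of $\CC_r$, which has $n$ lines.

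Choose affine coordinates for $\CC_r$ with a generic line $L_\infty$ at infinity, in which its lines are $y=u_ix+v_i$. Let $\sigma=(u_i(\tau))_{\tau\in[0,1]}$ be a smooth path of $n$ distinct complex numbers, from the slopes $u_i$ to the $n$th roots of unity. Near $q$, replace the lines of $\CC_n$ by the graphs
\[
y=u_i\big(\tau(|x|)\big)\,x+\eta\,\theta(|x|)\,v_i .
\]
Here $0<\rho_0\ll\rho_1\ll1$. The function $\tau$ goes from $0$ to $1$ on $[\rho_0,\rho_1]$, with small derivative with respect to $\log|x|$. The function $\theta$ goes from $1$ to $0$ on $[\rho_0/2,\rho_0]$. The constant $\eta>0$ is chosen last and is very small. These graphs have tangent planes close to complex lines, so they are symplectic. They meet each other only where they form a rescaled copy of $\CC_r$. We obtain a symplectic arrangement of $k$ lines, to which we add a generic complex line $C_0$ far from $q$.

Blow up all intersection points of the $k$ lines. Let $e$ be the exceptional curve over a center of $\CC_r$. If $3\mid r$, do nothing more. Otherwise choose one line meeting $e$, include $e$ in its arm, and treat each other line $L$ meeting $e$ as follows.
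\begin{itemize}
\item If $r\equiv2\pmod3$, blow up $L\cap e$.
\item If $r\equiv1\pmod3$, blow up $L\cap e$, include the new curve $G$ in the arm of $L$, and then blow up $G\cap e$.
\end{itemize}
Let $D_\sigma$ consist of $C_0$, the $k$ lines, and the curves just included. Each line of $\CC_r$ contains only one of its centers. So $D_\sigma$ is star-shaped, with central weight $+1$ and $k$ arms of weights at most $-2$. Its homology classes depend only on the endpoints of $\sigma$, and its graph does not depend on $\sigma$. By Lemma \ref{lem:cap}, the complements $W_\sigma$ are Stein fillings of one dually positive space $Y$.

Over a center of $\CC_r$, the exceptional curves not in $D_\sigma$ have multiplicity $r$, $r+1$ or $2r+1$ in the total transform of the lines, according to the case. \emph{This multiplicity is always divisible by three.}

If $3\mid r$, each arm of $D_\sigma$ is a single sphere, with $2n$ of square $-n$ and $n$ of square $-n-r$. The arms of $\Gamma$ then consist of $(-2)$-spheres. For $k=27$ there are eighteen arms of length $8$ and nine of length $11$.

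\subsection{Twisted cohomology}

Let $\chi$ be the character of $\pi_1(W^+_\sigma)$ that sends the meridian of each of the $k$ lines to $\zeta$. It is well defined, because $k$ and the multiplicities of all exceptional curves not in $D_\sigma$ are divisible by three. Let $\F$ be $\C$, or $\F_\ell$ for a prime $\ell\equiv1\pmod 3$, with a chosen cube root of unity $\zeta\ne1$. We write $H^1(\,\cdot\,;\F_\chi)$ for cohomology with coefficients twisted by $\chi$.

Cocycles satisfy $v(gh)=v(g)+\chi(g)v(h)$. So if $\chi$ is nontrivial, they vanish on every central element $h$ with $\chi(h)=1$. In particular, Lemma \ref{lem:cap}(3) gives $H^1(W_\sigma;\F_\chi)=H^1(W^+_\sigma;\F_\chi)$.

A small $3$-sphere around $q$ splits $W_\sigma^+$ into an outer piece $V_1$, coming from $\CC_n$, and an inner piece $V_2$, coming from $\CC_r$. The pieces do not depend on $\sigma$. They meet along a circle bundle over the sphere $\Sigma$ of slopes with $n$ punctures, and the gluing covers the identification of punctured spheres given by $\sigma$. The circle fiber is central and $\chi$ takes the value $\zeta^n=1$ on it. So the twisted $H^1$ of this bundle is $H^1(\Sigma;\F_\chi)$, and its twisted $H^0$ vanishes. By the Mayer--Vietoris sequence,
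\begin{equation}\label{eq:MV}
H^1(W^+_\sigma;\F_\chi)=\{(a_1,a_2)\in H^1(V_1;\F_\chi)\oplus H^1(V_2;\F_\chi): a_1|_\Sigma=a_2|_\Sigma\},
\end{equation}
where the restriction of $a_2$ is transported by $\sigma$.

\begin{lemma}\label{lem:dim}
$\dim H^1(V_i;\C_\chi)\leq2$ for $i=1,2$.
\end{lemma}

\begin{proof}
The group $\pi_1(V_1)$ is a quotient of $\pi_1(\C P^2\setminus\CC_n)$. The group $\pi_1(V_2)$ is a quotient of $\pi_1(\C P^2\setminus(\CC_r\cup L_\infty))$, and its cocycles vanish on the meridian of $L_\infty$, which is the circle fiber above. So $H^1(V_i;\C_\chi)$ embeds in $H^1(\C P^2\setminus\CC_s;\C_\chi)$, for $s=n$ or $s=r$. This is the eigenspace of a primitive cube root of unity for the monodromy on the first cohomology of the Milnor fiber of $\CC_s$. Its dimension is at most two for every $s\geq2$ \cite{MPP,Dimca}.
\end{proof}

Let $y_1,\dots,y_n$ be standard generators of $\pi_1(\Sigma)$. They are based near $u=0$, run around the roots of unity in cyclic order, and have product $1$.

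\begin{lemma}\label{lem:match}
There is a path $\sigma_0$ for which some class in $H^1(W_{\sigma_0}^+;\C_\chi)$ restricts on $\Sigma$ to the class of the cocycle $v_0$ with $v_0(y_i)=(1-\zeta)\zeta^i$.
\end{lemma}

\begin{proof}
Let $O$ be $\C P^1$ with cone points of order three at $0,1,\infty$. Its orbifold fundamental group is a group of affine maps of $\C$, generated by rotations $x_0,x_1,x_\infty$ with linear part $\zeta$. Consider a holomorphic map to $\C P^1$ whose fibers over $0,1,\infty$ have all multiplicities divisible by three. It induces a homomorphism to this affine group, and the translation part of the homomorphism is a cocycle.

On the outer piece use
\[
F=\frac{y^n(z^n-x^n)}{x^n(z^n-y^n)},\qquad F-1=\frac{z^n(y^n-x^n)}{x^n(z^n-y^n)} .
\]
Blowing up the intersection points of $\CC_n$ makes $F$ a morphism that is nonconstant on each exceptional curve. In $V_1$, its fibers over $0,1,\infty$ are the coordinate lines, with multiplicity $n$. Each line of $\CC_n$ has multiplicity one in one of these fibers, so the induced homomorphism has linear part $\chi$. On the exceptional curve over $q$ we have $F=u^n$. So $y_i$ maps to $x_0^ix_1x_0^{-i}$, up to a common conjugation. In a suitable affine coordinate this is the rotation by $\zeta$ about the point $\zeta^i$, and we get the cocycle $v_0$.

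On the inner piece, write $\CC_r$ in its original coordinates. Let $h$ be $(x^r-y^r)/(y^r-z^r)$ followed by a M\"obius transformation taking its three special values to the cube roots of unity. In $V_2$, the fibers of $h$ over these values consist of the exceptional curves over the centers that are not in $D_\sigma$. Their multiplicities are divisible by three. Hence $h^3$ induces a homomorphism from $\pi_1(V_2)$ to the same affine group, again with linear part $\chi$. On $L_\infty$, the function $h$ restricts to a rational function $h_0$ of the slope. It has degree $r$, and the preimages of the cube roots of unity are the slopes $u_i$.

The rational functions of degree $r$ for which the cube roots of unity have $n$ distinct finite preimages form a Zariski open subset of an irreducible variety. So there is a path $h_\tau$ of them from $h_0$ to $h_1(u)=u^r$. Let $\sigma_0$ be the path of these preimages. The maps $h_\tau^3$ form a continuous family of maps from the punctured spheres to $O$, ending at $u^n$. So the two homomorphisms agree on $\pi_1(\Sigma)$ up to conjugacy. Now apply \eqref{eq:MV}.
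\end{proof}

From now on we use $\sigma_0$ to identify the two copies of $\Sigma$. Let $K_i\subset H^1(\Sigma;\C_\chi)$ be the image of $H^1(V_i;\C_\chi)$. Both contain the class of $v_0$, which is nonzero because the rotations above have no common fixed point. By Lemma \ref{lem:dim},
\begin{equation}\label{eq:dim}
\dim(K_1+K_2)\leq3 .
\end{equation}

Let $c\subset\Sigma$ be a simple closed curve enclosing three punctures, so that $\chi(c)=1$. The Dehn twist $t_c$ conjugates loops on one side of $c$ by $c$ and fixes loops on the other side. We have $v(cgc^{-1})=v(g)+(1-\chi(g))v(c)$. Therefore, over any of our fields,
\begin{equation}\label{eq:twist}
(t_c^m)^*v=v+m\,v(c)\,w_c .
\end{equation}
Here $w_c$ is the class of the cocycle equal to $1-\chi$ on the first side and to zero on the second. Up to a nonzero scalar it is Poincar\'e dual to $c$. Since $\chi$ is nontrivial at every puncture, duality identifies $H^1(\Sigma;\C_\chi)$ with $H_1(\Sigma;\C_\chi)$.

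\begin{lemma}\label{lem:curve}
There is such a curve $c$ with $v_0(c)\neq0$ and $w_c\notin K_1+K_2$.
\end{lemma}

\begin{proof}
For $i<j<l$, the loop $y_iy_jy_l$ is represented by a simple closed curve $c_{ijl}$, and
\[
v_0(c_{ijl})=(1-\zeta)(\zeta^i+\zeta^{j+1}+\zeta^{l+2}).
\]
This is nonzero for $c_{124}$, $c_{125}$, $c_{134}$ and $c_{235}$. Since $n\geq6$, the loops $y_1,\dots,y_5$ are part of a free basis of $\pi_1(\Sigma)$. In the corresponding coordinates, the twisted homology classes of the four curves are, up to complex conjugation,
\[
(1,\zeta,0,\zeta^2,0),\quad(1,\zeta,0,0,\zeta^2),\quad(1,0,\zeta,\zeta^2,0),\quad(0,1,\zeta,0,\zeta^2).
\]
These are linearly independent. By \eqref{eq:dim}, one of the four dual classes lies outside $K_1+K_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

Fix $c$ as in Lemma \ref{lem:curve}. Let $\sigma_m$ be $\sigma_0$ followed by a pure braid inducing $t_c^m$, and write $W_m=W_{\sigma_m}$. By \eqref{eq:MV} and \eqref{eq:twist}, $H^1(W_m;\F_\chi)$ is the space of pairs $(a_1,a_2)$ with
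\[
a_1|_\Sigma=a_2|_\Sigma+m\,a_2(c)\,w_c .
\]

Take $m=\ell$, a prime congruent to $1$ modulo $3$. Over $\F_\ell$ this equation is the same as for $m=0$. Over $\C$, since $w_c\notin K_1+K_2$, it is equivalent to the two conditions $a_1|_\Sigma=a_2|_\Sigma$ and $a_2(c)=0$. The class of Lemma \ref{lem:match} satisfies the first condition but not the second.

For a finitely presented group and a character of order three, cocycles are the solutions of a finite linear system over $\Z[\zeta]$, and coboundaries form a line. So the dimension of $H^1$ over $\F_\ell$ is at least its dimension over $\C$, with equality for all but finitely many $\ell$. Hence
\[
\dim H^1(W_\ell;(\F_\ell)_\chi)=\dim H^1(W_0;(\F_\ell)_\chi)\geq\dim H^1(W_0;\C_\chi)>\dim H^1(W_\ell;\C_\chi).
\]
Thus $\ell$ is an exceptional prime for $\pi_1(W_\ell)$ and $\chi$. A finitely presented group has finitely many characters of order three, and so finitely many exceptional primes in all. There are infinitely many primes $\ell\equiv1\pmod3$, so the groups $\pi_1(W_\ell)$ fall into infinitely many isomorphism classes. \qed

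\section{Further observations and questions}\label{sec:questions}

Adding a generic line to an arrangement raises $k$ by one, but it does not preserve our families. Once the new double points are blown up, the meridian of every old line equals the inverse of the new meridian, and the fundamental group becomes cyclic.

\begin{question}
Is there, for every $k\geq9$, a dually positive Seifert fibered space with $k$ singular fibers and infinitely many minimal fillings?
\end{question}

The braiding can also be done when the fundamental group cannot see it. For instance, blowing up one further generic point on each line in Section \ref{sec:braid} makes all the fillings simply connected.

\begin{question}
Are these simply connected fillings diffeomorphic to one another?
\end{question}

Finally, nine is the least number of singular fibers for which finiteness fails in the dually positive class. We do not know whether six is the least among Seifert fibered L-spaces over $S^2$.

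\begin{question}
Can the link of a weighted homogeneous rational singularity with three, four or five arms have infinitely many minimal fillings?
\end{question}

\end{document}
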